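# Weak Polyline Simplification under the Fréchet Distance Needs Quadratic Time in 2D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a polyline on $n$ vertices and a threshold $\delta$, the weak simplification problem asks for a polyline with as few vertices as possible within Fréchet distance $\delta$ of the input. Here, *weak* means that the new vertices may be placed anywhere.

For the Euclidean plane, Guibas, Hershberger, Mitchell, and Snoeyink [IJCGA '93] published an exact real-RAM algorithm with running time $O(n^2\log^2 n)$. The faster algorithms in the literature are all approximate, and no published lower bound explains this.

We show that quadratic time is necessary. Deciding whether $k$ vertices suffice takes $\Omega(n^2)$ steps on a real RAM with arithmetic, square roots, and comparisons. The bound needs no complexity hypothesis and holds for randomized algebraic computation trees with two-sided error. It matches the published upper bound up to a factor of $\log^2 n$. We also show that a deterministic algorithm needs $\Omega(n^2/r)$ steps to come within $r$ vertices of the optimum. Our starting point is the wedge-narrowing step that Storandt and Zink use to speed up vertex-restricted simplification. Applied on both sides of a turn, this step splits a wedge in two, which lets us force a simplification algorithm to iterate a quadratic polynomial on many independent values.

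## 1 Introduction

Simplifying a polyline is a standard first step in drawing maps, storing trajectories, and comparing curves. The input is a polyline $P$ on $n$ vertices and an error threshold $\delta$. The output is a polyline $Q$ that is close to $P$ and has few vertices. Closeness is often measured by the Fréchet distance, since it respects the order in which the curves are traversed.

If the vertices of $Q$ must be vertices of $P$, there are only finitely many candidate edges. In a *weak* simplification they are arbitrary points, so $Q$ is the smallest polyline of any kind that meets the error bound. In 1993, Guibas, Hershberger, Mitchell, and Snoeyink [14] gave a dynamic program for the planar problem with running time $O(n^2\log^2 n)$. Thirty years later, this was still the bound cited for an exact solution [10]. We address the question of whether the quadratic running time can be avoided.

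### 1.1 Related Work

Later work on weak simplification has relaxed the error, the size, or both. Agarwal, Har-Peled, Mustafa, and Wang [1] achieve $O(n\log n)$ time by allowing a constant factor in the error. Van de Kerkhof et al. [16] allow error $(1+\varepsilon)\delta$ and twice the optimal size. Cheng and Huang gave a bicriteria approximation scheme [10], and then a scheme that keeps the error exact [11]. Table 1 collects the bounds closest to ours.

| Error | Size | Upper bound | Lower bound |
|---|---|---|---|
| $\delta$ | opt | $O(n^2\log^2 n)$ [14] | $\Omega(n^2)$, **Theorem 1** |
| $\delta$ | opt $+\,r$ | $O((n^2/r)\log^2 n)$, from [14] | $\Omega(n^2/r)$ deterministic, **Theorem 2** |
| $\delta$ | $(1+\varepsilon)\,$opt | $(n/\varepsilon)^{O(1/\varepsilon)}$ [11] | |
| $O(\delta)$ | opt | $O(n\log n)$ [1] | |

*Table 1: Weak simplification in the Euclidean plane.*

Published hardness results concern other variants. The conditional lower bounds of Buchin et al. [7] and of Bringmann and Chaudhury [6] are for vertex-restricted simplification in high dimension. The problem is NP-hard if the new vertices must lie on the input curve [16]. Kahan and Snoeyink [15] showed that minimum-link paths in simple polygons can require long coordinates. That obstacle concerns bit complexity and disappears on a real RAM. We are not aware of a previous superlinear lower bound for planar weak simplification.

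Our geometric tool comes from the vertex-restricted setting. Storandt and Zink [20], building on Melkman and O'Rourke [19] and on [14], solve that problem under the local Fréchet distance in $O(n^2\log n)$ time by maintaining a wedge and a wavefront. Making a curve pass through prescribed points in order to transport numerical information is familiar from the NP-hardness proof of Buchin, Driemel, and Speckmann [8] for the shortcut Fréchet distance.

Our algebraic tools are Strassen's degree bound [21] and the derivative inequality of Baur and Strassen [4]. Lickteig [17] developed degree bounds for real decision problems. Grigoriev, Karpinski, Meyer auf der Heide, and Smolensky [13] analyzed randomized trees through leading terms at infinitesimal inputs, and Grigoriev [12] extended this approach to computation trees. Section 4 follows these ideas and proves the version that we need, which allows square roots.

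### 1.2 Contribution

Our main result is an unconditional lower bound in the model in which exact simplification algorithms are stated.

**Theorem 1.** *Fix $p<1/2$. Every randomized algebraic computation tree that decides, with error probability at most $p$, whether a two-dimensional $n$-vertex polyline has a weak simplification with at most $k$ vertices takes $\Omega(n^2)$ expected steps on some input.*

The new ingredient is a polyline on $O(m)$ vertices whose optimum reveals whether
$$f^m(x_i)\le y_i\quad\text{for some } i\in\{1,\dots,m\},$$
where $f^m$ is the $m$-fold iterate of a quadratic polynomial; see Section 3. All $m$ values pass through the same $m$ gadgets, so the polyline stays short. An algorithm, however, must spend $\Omega(m)$ steps per value; see Section 4.

Allowing extra vertices helps only in proportion to their number; see Section 5.

**Theorem 2.** *There is a constant $\gamma>0$ such that, for $1\le r\le\gamma n$, every deterministic algebraic computation tree that outputs an integer between $\mathrm{opt}$ and $\mathrm{opt}+r$ for all two-dimensional $n$-vertex polylines has depth $\Omega(n^2/r)$.*

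Both theorems hold whether or not the simplification must keep the endpoints of the input. They concern real coordinates and give no bound for a word RAM with short integer coordinates. We quote the upper bound of [14] as published, and neither theorem depends on it. The proofs of statements marked ⋆ are in the appendix.

## 2 Preliminaries

We fix the problem, recall the narrowing step, and specify the model of computation.

### 2.1 Basic Definitions

A polyline $P=\langle p_1,\dots,p_n\rangle$ is viewed as a piecewise linear map on $[1,n]$. Its *size* is $n$, and its *inner* vertices are $p_2,\dots,p_{n-1}$. A *matching* of two polylines is a simultaneous continuous traversal of both, from start to end, that never moves backward. The Fréchet distance $d_F$ is the minimum, over all matchings, of the largest Euclidean distance between simultaneous positions. For polylines this minimum is attained [2].

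We scale to $\delta=1$ and consider only matchings that stay within distance 1. A *weak simplification* of $P$ is a polyline $Q$ with $d_F(P,Q)\le1$, and $\mathrm{opt}(P)$ is the smallest size of such a $Q$. Let $D(p)$ be the closed unit disk around $p$. We use two immediate facts.

**Observation 3.**

(a) *A weak simplification of $P$ visits $D(p_1),\dots,D(p_n)$ in this order.*

(b) *If $q_i\in D(p_i)$ for all $i$, then $d_F(P,\langle q_1,\dots,q_n\rangle)\le 1$.*

For (b), traverse corresponding edges at constant speed. Deleting a vertex that lies on the segment between its neighbors does not affect the distance.

### 2.2 Wedges and the Narrowing Step

Fix a starting point and a sequence of disks. The rays from this point that visit the disks in order form a *wedge*, and the *wavefront* marks how far each ray must travel [19, 20]. When a new disk arrives, Storandt and Zink narrow the wedge to the rays that meet this disk on or beyond the wavefront. The following special case is all we need.

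**Lemma 4 (narrowing).** *Let $q_1,q_2,q_3$ lie in this order on a segment, with $q_1,q_3\in D(c)$ and $q_2\in D(a)$. Then $q_2\in D(a)\cap D(c)$.*

*Proof.* The disk $D(c)$ is convex. ∎

Thus an order constraint forces a segment through a lens. For one segment with a fixed start, the feasible directions remain a single wedge. If the path may turn once, the constraint can be met before or after the turn. The feasible directions then form a *union* of two narrowed wedges, and we exploit the gap between them.

### 2.3 Algebraic Computation Trees

An *algebraic computation tree* [5] is a finite tree with real inputs. Each inner node loads a real constant, applies one of $+,-,\times,/,\sqrt{\ }$ to earlier values, or branches on the sign of an earlier value. Each leaf carries an answer. On valid inputs, no division by zero or square root of a negative number occurs. The cost of an input is the length of its path.

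A *randomized* tree is a probability distribution over countably many trees. For each input size, a real-RAM program with these operations (and no floor function) unrolls into such a tree. A program that flips coins can first be cut off at a large multiple of its expected running time, which increases its error only slightly.

### 2.4 Definitions and Notation

Let $o=(0,0)$, $c=(1,0)$, $h=(\tfrac45,\tfrac45)$, and $\Theta=[0,\tfrac1{100}]$. For a slope $\theta$, put
$$u(\theta)=\frac{(1-\theta^2,\;2\theta)}{1+\theta^2},\qquad w(\theta)=c+u(\theta)=\frac{2\,(1,\theta)}{1+\theta^2}.$$
The ray from $o$ in direction $(1,\theta)$ leaves $D(c)$ at $w(\theta)$, where the outer unit normal is $u(\theta)$. Note that $u(\theta)\cdot(1,\theta)=1$. We also define
$$a(\alpha)=w(\alpha)+(\tfrac45,-\tfrac35),\qquad b(\beta)=w(\beta)+(\tfrac45,\tfrac35),\qquad a(-\infty)=b(\infty)=(\tfrac72,0).$$

## 3 Polylines That Iterate a Polynomial

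### 3.1 Outline

Fix an odd integer $m\ge1$, and set
$$\Delta=\frac1{200m},\qquad \eta=\frac{\Delta}{40m},\qquad f(\theta)=\theta+\frac\eta2\,(1+\theta^2).$$
The polynomial $f$ is strictly increasing on $[0,\infty)$, and $\theta<f(\theta)\le\theta+\eta$ on $\Theta$. We consider vectors $x,y\in\mathbb R^m$ with
$$x_i\in[i\Delta,\;i\Delta+\Delta/4],\qquad y_i\in[i\Delta,\;i\Delta+\Delta/2].$$
The pair $(x,y)$ is *positive* if $f^m(x_i)\le y_i$ for some $i$.

A *pin* with center $z$ consists of seven consecutive vertices that alternate between $z+e$ and $z-e$, for a unit vector $e$. In this section, $e=(0,1)$. Let $J=3m+1$. The polyline $P(x,y)$ is the sequence
$$z_0,\ \text{pin }0,\ \text{stage }1,\ \text{pin }1,\ \dots,\ \text{stage }J,\ \text{pin }J,\ z_J,$$
where pin $j$ has center $z_j$ and $z_0=o$.

We describe stage $j$ in its own coordinate frame. This frame has origin $z_{j-1}$ and is rotated by $180^\circ$ if $j$ is even. There are two kinds of stages.

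- A *gap stage* $G(\alpha,\beta)$, for $\alpha\in\Theta\cup\{-\infty\}$ and $\beta\in\Theta\cup\{\infty\}$, has vertices $a(\alpha),c,b(\beta)$. The next center is $z_j=o$.
- A *drift stage* has vertices $h,c$. The next center is $z_j=o':=(0,-\eta)$.

The stages are, in order:

1. the $m+1$ gap stages $G(-\infty,x_1),\,G(x_1,x_2),\,\dots,\,G(x_m,\infty)$;
2. $m$ drift stages;
3. the $m$ gap stages $G(y_i,\;i\Delta+3\Delta/4)$ for $i=1,\dots,m$.

All finite parameters lie in $\Theta$. The polyline has $29m+19$ vertices, and $O(m)$ arithmetic operations compute it from $x$ and $y$.

Every stage forces a turn. With only $J$ turns, a simplification must go straight through each pin, so it carries its slope from one stage to the next. The first group of stages leaves the $m$ slopes $x_1,\dots,x_m$. The second group raises slope $x_i$ to at least $f^m(x_i)$. The third group tests whether the result is at most $y_i$.

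### 3.2 Correctness

We analyze the pins and the two kinds of stages, and then combine them. A matching *hits* a pin with center $z$ if, at some moment, the input polyline is on that pin and the simplification is at $z$.

**Lemma 5 (⋆).** *If a polyline contains pins on disjoint ranges of indices, then some optimal weak simplification has a matching that hits all of them.*

**Lemma 6 (⋆).** *Let $\alpha,\beta,\theta\in\Theta$.*

(a) *Points $(X,Y)$ of $D(c)\cap D(a(\alpha))$ satisfy $Y\le\alpha X$. Points of $D(c)\cap D(b(\beta))$ satisfy $Y\ge\beta X$.*

(b) *If $\theta\le\alpha$, then $w(\theta)\in D(a(\alpha))$. If $\theta\ge\beta$, then $w(\theta)\in D(b(\beta))$.*

(c) *Each of $D(a(\alpha))$, $D(b(\beta))$, and $D((\frac72,0))$ contains $\frac{14}5(1,\theta)$, and none contains $o$.*

The next lemma shows that a gap stage removes exactly one open interval of slopes.

**Lemma 7.** *Consider a gap stage $G(\alpha,\beta)$.*

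(a) *If $\langle o,v,o\rangle$ visits its three disks in order, then $v=X(1,\theta)$ with $X>0$ and $\theta\notin(\alpha,\beta)$.*

(b) *For $\theta\in\Theta\setminus(\alpha,\beta)$ and $v=\frac{14}5(1,\theta)$, the path $\langle o,v,o\rangle$ visits the three disks in order, and one of the visits is at $v$.*

*Proof.* (a) Recall that $o\in D(c)$. If the visit to $D(c)$ is on the outward segment, Lemma 4 shows that the segment $ov$ meets $D(c)\cap D(a(\alpha))$. Otherwise, the same lemma applied to the return segment shows that $ov$ meets $D(c)\cap D(b(\beta))$.

The lens in question does not contain $o$, so its points have positive abscissa. The corresponding parameter is finite, because $D((\frac72,0))$ is disjoint from $D(c)$. Lemma 6(a) now gives $\theta\le\alpha$ or $\theta\ge\beta$.

(b) The point $w(\theta)$ lies on $ov$. By Lemma 6, we may use the visits $w(\theta),w(\theta),v$ if $\theta\le\alpha$, and the visits $v,w(\theta),w(\theta)$ if $\theta\ge\beta$. ∎

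A drift stage increases the slope, and the smallest possible new slope is given by $f$.

**Lemma 8.** *Let $\theta\in\Theta$ and $v=X(1,\theta)$ with $X>0$. Let $\varphi=\theta+\eta/X$, which is the slope of $vo'$.*

(a) *Suppose that $\langle o,v,o'\rangle$ visits $D(h)$, and that $v$ is within distance 1 of the convex hull of $h$, $c$, $(0,\pm1)$, and $(0,-\eta\pm1)$. Then $f(\theta)\le\varphi\le\theta+10\eta$.*

(b) *If $v=w(\theta)$, then $\varphi=f(\theta)$, and the path visits $D(h)$ at $\frac45(1,\theta)$ and then $D(c)$ at $v$.*

*Proof.* (a) Write $u(\theta)=(u_1,u_2)$, so $u_1\ge0.99$ and $0\le u_2\le0.02$. Each of the six listed points $q$ satisfies $q\cdot u(\theta)\le u_1$. Hence
$$X=v\cdot u(\theta)\le u_1+1=\frac2{1+\theta^2},$$
which gives $\varphi\ge f(\theta)$.

It also follows that all points of the path have ordinate at most $0.02$. A point of $D(h)$ with such an ordinate has abscissa at least $0.8-\sqrt{1-0.78^2}>0.1$. Thus $X>0.1$ and $\varphi\le\theta+10\eta$.

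(b) Here $X=2/(1+\theta^2)$, and $\frac45(1,\theta)$ has distance at most $\frac45$ from $h$. ∎

We now bound the number of vertices from below and from above.

**Lemma 9.** *Let a polyline contain $P(x,y)$ as a contiguous part. Let $Q$ be a weak simplification of it, with a matching that hits the pins of $P(x,y)$ at parameters $s_0\le\dots\le s_J$ of $Q$. Then $Q$ has at least $J$ vertices with parameters in $(s_0,s_J)$. If it has exactly $J$, then $(x,y)$ is positive.*

*Proof.* Between $s_{j-1}$ and $s_j$, the polyline $Q$ visits the disks of stage $j$ in order. The first of these disks misses the segment $z_{j-1}z_j$. So $Q$ has a vertex in each of the $J$ disjoint intervals $(s_{j-1},s_j)$.

Suppose that there are exactly $J$ vertices. Then the part of $Q$ for stage $j$ is $\langle z_{j-1},v_j,z_j\rangle$ with $v_j\notin\{z_{j-1},z_j\}$, and $Q$ goes straight through $z_1,\dots,z_{J-1}$. Consecutive frames differ by a half-turn. Hence, if $Q$ arrives at $z_j$ in direction $-(1,\varphi)$ in the frame of stage $j$, it leaves in direction $(1,\varphi)$ in the frame of stage $j+1$.

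Gap stages do not change the slope. By Lemma 7(a), the common slope in the first $m+1$ stages avoids all their gaps, so it equals some $x_i$.

In a drift stage, $v_j$ is matched to a point of that stage, of an adjacent pin, or of an edge joining them. So Lemma 8(a) applies. By induction and the monotonicity of $f$, the slope after $\ell\le m$ drift stages lies in
$$[\,f^\ell(x_i),\;x_i+10\ell\eta\,]\subseteq[\,i\Delta,\;i\Delta+\Delta/2\,]\subseteq\Theta .$$

The resulting slope $\varphi$ must avoid the gap $(y_i,\,i\Delta+3\Delta/4)$. Therefore $f^m(x_i)\le\varphi\le y_i$. ∎

**Lemma 10.** *There is a weak simplification of $P(x,y)$ from $z_0$ to $z_J$ that has $J$ inner vertices if $(x,y)$ is positive, and $J+1$ otherwise. Its first and last edges have directions $(1,\theta)$ and $(1,\varphi)$ with $\theta,\varphi\in\Theta$.*

*Proof.* Suppose that $f^m(x_i)\le y_i$. Start with slope $x_i$ and traverse the stages by the paths of Lemmas 7(b) and 8(b). This is possible in the first group, whose gaps avoid $x_i$. After the drift stages, the slope is $f^m(x_i)\in[i\Delta,y_i]$, which avoids every gap of the last group.

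Assign each pin vertex to the center of its pin, each stage vertex to its visit, and $z_0,z_J$ to themselves. By Observation 3(b), the assigned points form a weak simplification. It goes straight through the pins, so only one inner vertex per stage is needed.

If $(x,y)$ is not positive, start with slope $x_1$. After the last drift stage, place an additional vertex at the pin center and continue with slope 0, which avoids all remaining gaps.

The direction of the last edge is as claimed because $J$ is even. ∎

Lemmas 5, 9, and 10 give the following statement, with or without prescribed endpoints.

**Corollary 11.** *If $(x,y)$ is positive, then $\mathrm{opt}(P(x,y))=J+2$. Otherwise, $\mathrm{opt}(P(x,y))=J+3$.*

## 4 The Cost of a Computation Path

We study a tree with $M$ inputs near a point $\zeta\in\mathbb R^M$. We first identify the coordinates in which the tree can tell "slightly above $\zeta_i$" from "slightly below $\zeta_i$". We then show that each such coordinate costs the logarithm of the algebraic degree of $\zeta_i$. Throughout, all points near $\zeta$ are valid inputs.

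### 4.1 Infinitesimal Inputs

Choose positive reals $\omega_1,\dots,\omega_M$ that are linearly independent over $\mathbb Q$, and order $\mathbb Q^M$ by the value of $\omega\cdot a$. Let $\mathbb F$ be the field of Hahn series $\sum_a c_a\varepsilon^a$, with real coefficients and well-ordered support in $\mathbb Q^M$. This field is real closed [18].

For $v\ne0$, let $\operatorname{val}(v)\in\mathbb Q^M$ be its smallest exponent. The sign of $v$ is the sign of the corresponding *leading* coefficient. A series is *infinitesimal* if all its exponents are positive. Write $\varepsilon_i=\varepsilon^{e_i}$ for the $i$-th unit vector $e_i$.

Termwise differentiation with respect to $\varepsilon_i$ is an $\mathbb R$-linear derivation $\partial_i$ of $\mathbb F$. Writing $v=c_a\varepsilon^a(1+g)$ with $g$ infinitesimal shows that
$$\frac{\varepsilon_i\,\partial_i v}{v}=\operatorname{val}(v)_i+\text{an infinitesimal}.\tag{1}$$

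For $S\subseteq\{1,\dots,M\}$, define $x^S\in\mathbb F^M$ by
$$x^S_i=\begin{cases}\zeta_i-\varepsilon_i&\text{if } i\in S,\\ \zeta_i+\varepsilon_i&\text{otherwise.}\end{cases}$$
Replacing each $\varepsilon_i$ by $t^{\omega_i}$, for a real $t>0$, gives a real input $x^S(t)$.

**Lemma 12 (⋆).** *The tree can be run on $x^S$ over $\mathbb F$. For all sufficiently small $t>0$, it follows the same path on $x^S(t)$.*

Consider the run on $x^\emptyset$. Let $T$ be its length, and let $v_1,v_2,\dots$ be its values, starting with the $M$ inputs. We call
$$I=\{\,i:\ \operatorname{val}(v_k)_i\ne0\text{ for some }v_k\ne0\,\}$$
the set of *examined* coordinates.

**Lemma 13 (⋆).** *If $S\cap I=\emptyset$, then $x^S$ and $x^\emptyset$ follow the same path.*

### 4.2 The Degree Bound

We use Bézout's inequality in the following form [9]: over an algebraically closed field, a square system of polynomial equations has at most as many solutions with nonsingular Jacobian as the product of its degrees.

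**Lemma 14.** *Let $K\subseteq\mathbb R$ be a field containing the constants of the tree. Suppose that each $\zeta_i$ has degree at most $d$ over $K$, and that $[K(\zeta):K]=d^M$. Then*
$$|I|\log_2 d\le C\,(T+M)$$
*for an absolute constant $C$.*

*Proof.* Write $x=x^\emptyset$. Let $K'=K(\zeta_i:i\notin I)$. Then $B:=[K'(\zeta):K']\ge d^{|I|}$. We construct a subfield $L\subseteq\mathbb F$ and bound the degree of $x$ over $L$ from both sides.

*Step 1: the field $L$.* Choose integers $\lambda_k$ such that $\sum_k\lambda_k\operatorname{val}(v_k)_i\ne0$ for all $i\in I$. Here and below, terms with $v_k=0$ are omitted. Such integers exist, since we only have to avoid finitely many proper subspaces. Put
$$\psi_i=\sum_k\lambda_k\frac{\partial_iv_k}{v_k}\quad(i\in I),\qquad\qquad\psi_i=x_i-\zeta_i\quad(i\notin I).$$
By (1), $\operatorname{val}(\psi_i)=-e_i$ for $i\in I$. For $i\notin I$, we have $\operatorname{val}(\psi_i)=e_i$. Let $L=K'(\psi_1,\dots,\psi_M)$.

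*Step 2: a short program for $\psi$.* View the run as a straight-line program, and replace every step whose result is zero by the constant 0. Now all divisors and radicands are nonzero.

Each non-input value satisfies $\partial_iv_l=\sum_kc_{lk}\,\partial_iv_k$, where $k$ ranges over its at most two operands. The coefficients $c_{lk}$ do not depend on $i$ and cost $O(1)$ operations each. For example, $c_{lk}=1/(2v_l)$ if $v_l=\sqrt{v_k}$. As in [4], compute in reverse order
$$b_k=\lambda_k/v_k+\sum_lc_{lk}\,b_l .$$
Then
$$\sum_k\lambda_k\frac{\partial_iv_k}{v_k}=\sum_kb_k\,\partial_iv_k-\sum_{l>M}b_l\,\partial_iv_l=b_i .$$
Hence a program with $N=O(T+M)$ steps and constants in $K'$ computes all $\psi_i$ from $x$. Let $\xi\in\mathbb F^{M+N}$ list its inputs and intermediate values.

*Step 3: $[L(\xi):L]\le2^N$.* The vector $\xi$ solves a square system over $L$. Each step contributes one equation of degree at most 2, with divisions and square roots written as products. In addition, $M$ linear equations say that the outputs equal $\psi_1,\dots,\psi_M$.

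We claim that the Jacobian at $\xi$ is nonsingular. In each step equation, the derivative with respect to the new value is nonzero. So a kernel vector is determined by its input part $(\rho_1,\dots,\rho_M)$. The vector $\sum_j\rho_j\partial_j\xi$ has this input part and satisfies the linearized step equations, so it is that kernel vector. The output equations then say that $\sum_j\rho_j\partial_j\psi_i=0$ for all $i$.

By (1), the matrix $(\varepsilon_j\partial_j\psi_i/\psi_i)_{i,j}$ differs by infinitesimals from a diagonal matrix with entries $\pm1$. It is therefore invertible, and $\rho=0$. This proves the claim.

Distinct $L$-embeddings of $L(\xi)$ into an algebraic closure of $\mathbb F$ map $\xi$ to distinct nonsingular solutions. By Bézout's inequality, there are at most $2^N$ of them. Since the characteristic is zero, $L(\xi)$ is algebraic over $L$ of degree at most $2^N$.

*Step 4: $[L(\xi):L]\ge B$.* Choose monomials $\mu_1,\dots,\mu_B$ whose values at $\zeta$ form a basis of $K'(\zeta)$ over $K'$. We claim that $\mu_1(x),\dots,\mu_B(x)$ are linearly independent over $L$.

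Otherwise, after clearing denominators, $\sum_lq_l(\psi)\mu_l(x)=0$ for polynomials $q_l$ over $K'$ that are not all zero. Distinct monomials in $\psi$ have distinct valuations. Among the monomials that occur, let $\psi^a$ have the smallest valuation, and let $\gamma_l\in K'$ be its coefficient in $q_l$. Divide the relation by $\psi^a$ and take the constant term. Since $\mu_l(x)-\mu_l(\zeta)$ is infinitesimal, we obtain $\sum_l\gamma_l\mu_l(\zeta)=0$. This contradicts the choice of the $\mu_l$.

Steps 3 and 4 give $d^{|I|}\le2^N$. ∎

Iterating $f$ provides points of very high degree.

**Lemma 15 (⋆).** *Let $\zeta_1,\dots,\zeta_M$ be algebraically independent over a field $K_0\subseteq\mathbb R$, and let $y_i=f^m(\zeta_i)$. Then $K=K_0(y_1,\dots,y_M)$ satisfies the degree conditions of Lemma 14 with $d=2^m$.*

We can now prove the main theorem.

*Proof of Theorem 1.* Let $m$ be the largest odd integer with $29m+19\le n$, and let $M=m$. We pad polylines to $n$ vertices by repeating their last vertex.

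The constants of all trees in the distribution generate a countable field $K_0$. Choose $\zeta_i\in(i\Delta,\,i\Delta+\Delta/4)$ algebraically independent over $K_0$, and fix $y_i=f^m(\zeta_i)\in[i\Delta,\,i\Delta+\Delta/2]$.

Prefix every tree with the $O(m)$ operations that compute $P(x,y)$ from $x$, and set $k=J+2$. The resulting trees have input $x$ and constants in $K=K_0(y)$. Since $f^m$ is strictly increasing, Corollary 11 shows that the correct answer near $\zeta$ is "yes" exactly if $x_i\le\zeta_i$ for some $i$.

Fix $i$. For small $t$, the input $x^\emptyset(t)$ is a no-instance and $x^{\{i\}}(t)$ is a yes-instance. So the random tree answers them differently with probability at least $1-2p$. By Lemmas 12 and 13, a tree with $i\notin I$ answers them identically once $t$ is small enough. Letting $t\to0$, dominated convergence gives $\Pr[i\in I]\ge1-2p$.

Thus $\mathbb E|I|\ge(1-2p)m$. By Lemmas 14 and 15,
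$$\mathbb E[T]\ \ge\ \frac{1-2p}{C}\,m^2-m .$$
For each tree, the cost of $x^\emptyset(t)$ equals $T$ once $t$ is small enough. By Fatou's lemma, the expected cost of $x^\emptyset(t)$ is $\Omega(m^2)$ for a sufficiently small $t$. Subtracting the $O(m)$ steps of the prefix leaves $\Omega(n^2)$. ∎

### 4.3 Extension to Other Variants

**Corollary 16.** *Theorem 1 also holds in every fixed Euclidean dimension greater than two, and for computing the smallest Fréchet distance achievable with $k$ vertices.*

*Proof.* Projecting a simplification orthogonally onto the plane of the input increases neither its size nor its distance to the input. For the second claim, one comparison of the smallest distance with 1 solves the decision problem. ∎

## 5 Additive Approximation

An exact algorithm can trade vertices for time. Cut $P$ into $\lfloor r/2\rfloor+1$ pieces of nearly equal size, simplify each optimally with free endpoints, and concatenate the results. Each joining edge lies in the unit disk of the vertex at which we cut. Cutting an optimal simplification at the matched points adds at most two vertices per cut, so the result has size at most $\mathrm{opt}+r$. With the algorithm of [14], this takes $O((n^2/r)\log^2n)$ time.

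To show that this trade-off cannot be improved by more than the logarithmic factors, we chain $g$ independent copies of our construction. Each copy has its own pair $(x,y)$. Suppose that one copy has been placed, and use its axes with its last center as the origin. Append a *connector* vertex $(10,0)$. Then place the next copy, rotated counterclockwise by $90^\circ$, with its first center at $(10,10)$. Call the resulting polyline $P^*$.

**Lemma 17.** *If $\nu$ of the $g$ pairs are not positive, then $\mathrm{opt}(P^*)=gJ+g+1+\nu$.*

*Proof.* By Lemma 5, some optimal simplification hits all pins. By Lemma 9, it has at least $gJ+\nu$ vertices inside the copies. The disk of a connector misses the segment between the two adjacent centers, so there is a further vertex strictly between any two consecutive copies. Together with the two endpoints, this gives the lower bound.

For the upper bound, take the simplifications of Lemma 10. At a connector, one of them ends at $(0,0)$ in direction $(1,\varphi)$. The next starts at $(10,10)$ in direction $(-\theta,1)$, where $\theta,\varphi\in\Theta$. The extensions of these two edges meet at $s(1,\varphi)$ with
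$$s=\frac{10(1+\theta)}{1+\theta\varphi}\in[10,\,10.1].$$
This point lies in $D((10,0))$. By Observation 3(b), one vertex there joins the two simplifications, and their adjacent endpoints become redundant. ∎

*Proof of Theorem 2.* Let $g=2r+2$, and let $m$ be the largest odd integer with $g(29m+20)\le n$. Then $m=\Theta(n/r)$, and a small $\gamma$ makes $m$ exceed any desired constant.

Regard the $M=gm$ coordinates of all vectors $x$ as inputs. Choose $\zeta$ and $y$ as in the proof of Theorem 1, with all $M$ coordinates of $\zeta$ algebraically independent over the constants of the tree. Prefix the tree with the $O(M)$ operations that compute $P^*$.

Suppose that $r+1$ copies each have a coordinate outside $I$, and let $S$ consist of one such coordinate from each of them. For small $t$, Lemmas 12 and 13 show that the tree gives the same output on $x^\emptyset(t)$ and $x^S(t)$. By Lemma 17, the two optima differ by $r+1$. So one of the outputs is wrong.

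Hence at least half of the copies have all their coordinates in $I$, and $|I|\ge M/2$. Lemmas 14 and 15 give
$$T\ \ge\ \frac{Mm}{2C}-M .$$
For sufficiently large $m$, this is $\Omega(Mm)=\Omega(n^2/r)$, even after subtracting the prefix. ∎

## 6 Conclusions and Future Work

Exact weak simplification in the plane has no subquadratic algorithm in the algebraic model, even with randomization. A wedge with a fixed apex stays connected under the narrowing step, but one free turn can split it. The pieces survive through many further turns, and an algorithm must follow each of them.

In our instances, the feasible directions of an optimal partial solution form linearly many components. We have not examined how the dynamic program of [14] handles such sets. A detailed modern proof of that upper bound would be valuable, as would closing the gap of $\log^2n$.

Our argument uses the curvature of Euclidean disks to obtain a polynomial of degree two. It does not apply to the $L_1$ and $L_\infty$ norms. It also leaves open the complexity of the problem for integer coordinates in the bit model.

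## A Omitted Content from Section 3

*Proof of Lemma 5.* Among all optimal simplifications and their matchings, choose a pair that hits as many pins as possible. Call the simplification $Q$. Suppose that a pin with center $z$ is not hit, and let $s_1\le\dots\le s_7$ be parameters of $Q$ matched to its vertices. The disks $D(z+e)$ and $D(z-e)$ meet only in $z$.

Let $j\in\{1,3,5\}$. If $Q$ had no vertex in $(s_j,s_{j+2})$, then Lemma 4 would give $Q(s_{j+1})=z$, and the pin would be hit. So $Q$ has at least three vertices in $(s_1,s_7)$.

Replace this part of $Q$ by $\langle Q(s_1),z,Q(s_7)\rangle$, which does not increase the size. Match the new part as follows. The input waits at the first pin vertex while $Q$ moves to $z$. Then $Q$ waits at $z$ while the input traverses the pin. Finally, the input waits at the last pin vertex while $Q$ moves to $Q(s_7)$.

All distances are at most 1, and the rest of the matching is unchanged. One more pin is now hit, a contradiction. ∎

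*Proof of Lemma 6.* The point $b(\beta)$ is the mirror image of $a(-\beta)$ in the horizontal axis. For (a) and (b), it therefore suffices to treat $a(\alpha)$ with $|\alpha|,|\theta|\le\frac1{100}$. Write $\nu=(\frac45,-\frac35)$ and $u=u(\alpha)=(u_1,u_2)$.

(a) Let $q=(X,Y)$ lie in both disks, and put $q'=q-w(\alpha)$. From $q\in D(c)$ we get $q'\cdot u\le0$. From $q\in D(w(\alpha)+\nu)$ we get $q'\cdot\nu\ge0$. Direct substitution verifies the identity
$$(3u_1+4u_2)\,(-\alpha,1)=(4-3\alpha)\,u-5\nu .$$
Both $3u_1+4u_2$ and $4-3\alpha$ are positive. Hence $Y-\alpha X=q'\cdot(-\alpha,1)\le0$.

(b) The unit circles around $c$ and $a(\alpha)=c+u+\nu$ meet at $c+u=w(\alpha)$ and at $c+\nu=w(-\frac13)$. Exactly one of the two arcs of $\partial D(c)$ between these points lies in $D(a(\alpha))$. It is not the arc through $o$, because $a(\alpha)$ has abscissa greater than 2. So it is the arc $\{w(\theta):-\frac13\le\theta\le\alpha\}$.

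(c) The points $a(\alpha)$ and $b(\beta)$ are within $0.021$ of $(\frac{14}5,-\frac35)$ and $(\frac{14}5,\frac35)$, respectively. The point $\frac{14}5(1,\theta)$ is within $0.028$ of $(\frac{14}5,0)$. Its distance to each of the three centers is thus less than $0.75$. All three centers have abscissa greater than 2, so their disks miss $o$. ∎

## B Omitted Content from Section 4

*Proof of Lemma 12.* For each root-to-leaf path, the statement that an input follows it with all operations defined is a first-order formula with real parameters. By quantifier elimination [3], it is equivalent, over every real closed extension of $\mathbb R$, to a Boolean combination of sign conditions on real polynomials. Altogether, finitely many polynomials occur.

For such a polynomial $q$, the value $q(x^S)$ is a finite sum $\sum_ac_a\varepsilon^a$, and $q(x^S(t))=\sum_ac_at^{\omega\cdot a}$. The exponents $\omega\cdot a$ are distinct, so the two values have the same sign for all sufficiently small $t$. The real input $x^S(t)$ satisfies the formula of exactly one path. Hence $x^S$ satisfies the formula of that same path. ∎

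*Proof of Lemma 13.* Let $\mathbb F_S$ be the subfield of series all of whose exponents $a$ have $a_i\in\mathbb Z$ for every $i\in S$. Multiplying the coefficient of each $\varepsilon^a$ by $(-1)^{\sum_{i\in S}a_i}$ defines an automorphism $\kappa$ of $\mathbb F_S$. It fixes $\mathbb R$ and maps $x^\emptyset$ to $x^S$.

We show by induction that $v_k\in\mathbb F_S$, and that the run on $x^S$ reaches the same node and computes $\kappa(v_k)$. Since $S\cap I=\emptyset$, the leading exponent of each nonzero $v_k$ vanishes in the coordinates of $S$. So $\kappa$ preserves the leading term of $v_k$, and hence its sign. This handles branching. Constants, arithmetic operations, and $\sqrt0$ are immediate.

It remains to consider the square root of a positive value $v_k=c_a\varepsilon^a(1+g)$, where $g\in\mathbb F_S$ is infinitesimal. As $a_i=0$ for $i\in S$, the series
$$\sqrt{v_k}=\sqrt{c_a}\;\varepsilon^{a/2}\sum_{l\ge0}\binom{1/2}{l}g^l$$
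belongs to $\mathbb F_S$. Its image under $\kappa$ is positive and has square $\kappa(v_k)$. It is therefore the value computed on $x^S$. ∎

*Proof of Lemma 15.* The polynomial $F=f^m$ has rational coefficients and degree $d=2^m$. Thus each $\zeta_i$ has degree at most $d$ over $K$.

Let $E=K_0(\zeta_1,\dots,\zeta_{i-1},y_{i+1},\dots,y_M)$. Then $\zeta_i$, and hence $y_i$, is transcendental over $E$. The polynomial $F(X)-Y$ is irreducible in $E[X,Y]$, because it is linear in $Y$ with constant leading coefficient. By Gauss's lemma, it is irreducible over $E(Y)$. Hence $[E(\zeta_i):E(y_i)]=d$, that is,
$$[K(\zeta_1,\dots,\zeta_i):K(\zeta_1,\dots,\zeta_{i-1})]=d .$$
Multiplying over $i$ gives $[K(\zeta):K]=d^M$. ∎
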